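# Definable forcings versus Cohen algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming sharps, we show that every c.c.c. forcing of uniform density $\kappa$ constructible from a real lies, in the order of complete embeddability, between the Cohen algebra $\mathbb C(\kappa)$ and Zapletal's forcing for adding a $\kappa$-chain of functions. The two bounds embed into each other exactly when Cohen forcing adds a $\kappa$-chain to $\mathcal P(\omega)/\mathrm{fin}$, for instance when $\kappa\le\mathfrak b$. If the forcing merely preserves $\omega_1$, the same bounds hold locally, with Baumgartner's club forcing as the only possible extra factor. In ZFC, every c.c.c. forcing built symmetrically from countably many types of finite conditions embeds into a Cohen algebra.

## 0. Introduction

By Maharam's theorem, a homogeneous measure algebra is determined by one cardinal. The search for a comparable structure theory of the Cohen algebras $\mathbb C(\kappa)$ led Fuchino and Jech to the following class.

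**Definition 1.** A poset $P$ is *semi-Cohen* if club many of its countable subsets are regular subposets. We write $P\lessdot Q$ if $RO(P)$ is isomorphic to a complete subalgebra of $RO(Q)$.

The only complete semi-Cohen algebra of uniform density $\aleph_1$ is $\mathbb C(\aleph_1)$ [BJZ, 4.2]. At larger densities this breaks down. Koppelberg and Shelah [KS] found a complete subalgebra of $\mathbb C(\aleph_2)$ of uniform density $\aleph_2$ which is not Cohen. Zapletal [Z1] simplified their example, and showed that for $I=\mathfrak c^+$ the following semi-Cohen poset embeds into no Cohen algebra.

**Definition 2.** For a linear order $I$, let $Z(I)$ consist of the pairs $\langle n,p\rangle$, where $p$ is a finite partial function from $I$ to ${}^n\omega$. We put $\langle n',p'\rangle\le\langle n,p\rangle$ if $n\le n'$, $p'$ extends $p$ coordinatewise, and $p'(\alpha)(i)\le p'(\beta)(i)$ whenever $n\le i<n'$ and $\alpha<\beta$ are in $\operatorname{dom}p$.

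The reason is that $Z(\mathfrak c^+)$ adds a chain of length $\mathfrak c^+$ modulo finite, and Cohen forcing does not. At the end of Section 1 of [Z1] it is asked whether Martin's Axiom makes all semi-Cohen algebras of size at most $\mathfrak c$ embeddable. Balcar, Jech and Zapletal [BJZ, Theorem 5.2] then constructed in ZFC a non-embeddable one of density $\aleph_2$. So a positive theory needs some restriction.

Call a poset *definable* if it belongs to $L[x]$ for a real $x$. Densities and chain conditions are always computed in $V$. Both examples of [Z1] are definable. Assuming sharps, Zapletal [Z2] classified the definable posets on $\omega_1$ up to forcing equivalence. The example of [KS] suggests that at larger cardinals one should use the coarser relation $\lessdot$, which was studied in [SZ].

**Question 1.** For which $\kappa$ does every definable semi-Cohen poset of density $\kappa$ embed into a Cohen algebra?

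**Question 2.** Can definable forcings of size above $\aleph_1$ be classified up to mutual embeddability?

In the first section we prove in ZFC that symmetric c.c.c. forcings with finite conditions embed into Cohen algebras. In the second we show that Zapletal's example is universal: assuming sharps, every definable c.c.c. poset $P$ of uniform density $\kappa$ satisfies
$$\mathbb C(\kappa)\lessdot P\lessdot Z(\kappa).$$
We then answer Question 1. The cardinals in question are exactly those for which Cohen forcing adds a $\kappa$-chain to $\mathcal P(\omega)/\mathrm{fin}$. Under Martin's Axiom they are the cardinals $\kappa\le\mathfrak c$, so the question of [Z1] has a positive answer for definable algebras. In the third section we treat all definable forcings which preserve $\omega_1$. At the same cardinals they fall locally into just two classes, those of $\mathbb C(\kappa)$ and $\mathbb K\times\mathbb C(\kappa)$, where $\mathbb K$ is Baumgartner's forcing for adding a club with finite conditions. Forcings which collapse $\omega_1$ are not classified here.

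The embedding in Section 1 develops that of [KS] and [Z1, Lemma 7], where each coordinate follows a generic tree from a generically chosen level on. Building a tree of finite structures by duplicating points is familiar from the construction of invariant measures in [AFP]. The device added here is a way to reorder the levels of the tree (Lemma 1). The use of indiscernibles follows [Z2], whose theorem is applied at the very end, and Lemma 12 adapts the proof of [BJZ, 4.8].

Our notation follows [J]. Stronger conditions are smaller, and $P\times Q$ is the product forcing. Two elements of a Boolean algebra *meet* if their product is nonzero. "Increasing" means strictly increasing, and products of linear orders are lexicographic, with the first coordinate dominant. Recall that $P\lessdot Q$ iff there is a $Q$-name for a $V$-generic filter on $P$ which contains each given condition with nonzero Boolean value. Hence, if $Q_0$ forces $P\lessdot Q_1$, then $P\lessdot Q_0\times Q_1$.

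## 1. The symmetric case

We begin with forcings which treat all coordinates alike.

**Theorem 1.** *Let $\kappa$ be uncountable, and let $\operatorname{Sym}(\kappa)$ act by automorphisms on a c.c.c. poset $P$ with at most $\lambda$ orbits, where $\lambda$ is infinite. Suppose that each condition is fixed by the pointwise stabilizer of some finite subset of $\kappa$. Then $P\lessdot R\times\mathbb C(\kappa)$ for some c.c.c. poset $R$ of size at most $\lambda$. In particular, if there are countably many orbits, then $P\lessdot\mathbb C(\kappa)$.*

*Proof.* We work with ordered index sets, since the later sections need them.

**Definition 3.** A *template* $A$ assigns a Boolean algebra $A(I)$ to every linear order $I$. To every increasing map $h:I\to I'$ it assigns an embedding $A(I)\to A(I')$, also written $h$. The assignment respects identities and composition, and each element of $A(I)$ comes from some finite $E\subseteq I$. We regard $A(E)$ as a subalgebra of $A(I)$ and call $E$ a *support* of its elements.

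Let $E$ be finite, $b\in A(E)$, and let $C\subseteq E$ be nonempty and convex. *Duplicates of $b$ along $C$* are elements $h_0(b),h_1(b)$, where $h_0,h_1$ are increasing maps on $E$ which agree off $C$ and satisfy $h_0[C]<h_1[C]$. Whether they meet does not depend on the choice of $h_0,h_1$. The template is *duplicable* if duplicates of a nonzero element always meet.

If $A(\omega_1+\omega)$ is c.c.c., then $A$ is duplicable. Otherwise, placing $C$ in $\aleph_1$ successive positions would give an uncountable antichain. A template is determined by its values on finite orders. It therefore makes sense in generic extensions, and duplicability is preserved.

**Lemma 1.** *Let $A$ be duplicable, let $T,U$ be finite linear orders, let $f:U\to T$ be any function, and let $b\in A(T)^+$. There are a finite linear order $U'\supseteq U$ and $c\in A(U')^+$ with the following property. Whenever $f$ is increasing on $E\subseteq U$, there is an increasing $g:T\to U'$ such that $g(f(u))=u$ for all $u\in E$, and $c\le g(b)$.*

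*Proof.* We use induction on the number of pairs $u<v$ in $U$ with $f(u)\ge f(v)$. If there are none, extend $f$ to an isomorphism $U'\to T$, let $g$ be its inverse, and put $c=g(b)$.

Otherwise there is such a pair with $u,v$ adjacent. Form $U_0$ from $U$ by deleting $v$ if $f(u)=f(v)$, and by interchanging $u$ and $v$ if $f(u)>f(v)$. The induction hypothesis gives $U_0'$ and $c_0$. Let $C=\{u\}$ in the first case, and let $C$ be the interval $[v,u]$ of $U_0'$ in the second. Let $h_0,h_1:U_0'\to U'$ duplicate $C$, and put $c=h_0(c_0)\cdot h_1(c_0)\ne0$.

Identify each $w\in U\setminus\{v\}$ with $h_0(w)$. Identify $v$ with $h_1(u)$ in the first case and with $h_1(v)$ in the second. No other point of $U$ lies in $C$, so this makes $U$ a suborder of $U'$.

Suppose that $f$ is increasing on $E$. Then $E$ omits $u$ or $v$. So $E$ is a suborder of $U_0$, after renaming $v$ as $u$ in the first case. Let $g_0:T\to U_0'$ be given for it by the induction hypothesis. Take $g=h_0g_0$ if $v\notin E$, and $g=h_1g_0$ if $v\in E$. ∎ L1

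**Definition 4.** A linear order is *thin* if it embeds into $\mathcal P(\omega)/\mathrm{fin}$.

**Lemma 2.**

1. *$L$ is thin iff there are functions $s_\alpha:\omega\to\omega$, $\alpha\in L$, such that $s_\alpha(k)\le k$ for all $k$, and $\alpha<\beta$ implies $s_\alpha(k)<s_\beta(k)$ for all but finitely many $k$.*
2. *The real line is thin. A sum of thin orders indexed by a thin order is thin. If an infinite cardinal $\kappa$ is thin, so is every ordinal below $\kappa^+$.*

*Proof.* From a chain of sets $X_\alpha$ we obtain $s_\alpha(k)=|X_\alpha\cap k|$. Conversely, any chain of functions $s_\alpha$ under eventual domination, bounded or not, gives the chain of sets $\{\langle k,j\rangle:j<s_\alpha(k)\}$.

For the real line use Dedekind cuts. For a sum use the functions $(k+1)s_\alpha(k)+t^\alpha_\beta(k)$, where the $t^\alpha_\beta$ witness (1) for the $\alpha$-th summand. The last assertion follows by induction, since each ordinal in the interval $(\kappa,\kappa^+)$ is a sum of smaller ordinals indexed by an ordinal $\le\kappa$. ∎ L2

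The next poset depends on the template alone, and not on the index set.

**Definition 5.** A condition in $R(A)$ is a sequence $r=\langle T_0,\dots,T_n,b\rangle$. Here the $T_k$ are nonempty, hereditarily finite linear orders, $(k+1)\times T_k$ is a suborder of $T_{k+1}$, and $b\in A(T_n)^+$. We call $n$ the *height* of $r$.

A *thread* from $n$ to $m$ is a sequence $\langle t_n,\dots,t_m\rangle$ with $t_k\in T_k$ and $t_{k+1}\in(k+1)\times\{t_k\}$. A set of threads is *parallel* if, of any two of them, one lies strictly below the other at every level.

We put $\langle T_0,\dots,T_m,b'\rangle\le\langle T_0,\dots,T_n,b\rangle$ if $m\ge n$ and the following holds. For every parallel set of threads from $n$ to $m$, possibly empty, there is an increasing $g:T_n\to T_m$ which sends the first node of each thread to its last node and satisfies $b'\le g(b)$.

For $m=n$ this just says $b'\le b$. Transitivity follows by cutting threads in two and composing the maps $g$.

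**Lemma 3.** *Let $A$ be duplicable.*

1. *Every condition in $R(A)$ has extensions of every greater height.*
2. *Suppose that $\langle T_0,\dots,T_m,b'\rangle\le r$ and that $m$ exceeds the height of $r$. If $T'\supseteq T_m$ and $0<b''\le b'$ in $A(T')$, then $\langle T_0,\dots,T_{m-1},T',b''\rangle\le r$.*
3. *$|R(A)|\le|A(\mathbb Q)|+\aleph_0$. If $A(T)$ is c.c.c. for all finite $T$, then $R(A)$ is c.c.c.*

*Proof.* For (1), apply Lemma 1 to the projection $(n+1)\times T_n\to T_n$. In (2) the threads are unchanged. For (3), there are only countably many sequences $T_0,\dots,T_n$, and two conditions with the same sequence are compatible if their last entries meet. ∎ L3

All the embeddings into Cohen algebras in this paper come from the next lemma.

**Lemma 4.** *Let $A$ be duplicable, and let $L$ be a thin dense linear order without endpoints. Then $A(L)\lessdot R(A)\times\mathbb C(|L|)$.*

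*Proof.* Fix functions $s_\alpha$ as in Lemma 2(1). Represent $\mathbb C(|L|)$ by finite partial functions $\sigma:L\to\omega\times\omega$.

Let $r=\langle T_0,\dots,T_m,b\rangle$, and suppose that $\sigma(\alpha)=\langle n,i\rangle$ with $n\le m$. We call $n$ the *starting level* of $\alpha$ and attach a thread to $\alpha$. Its first node $x_\alpha(n)$ is the $i$-th element of $T_n$, counted modulo $|T_n|$, and
$$x_\alpha(k+1)=\langle s_\alpha(k),x_\alpha(k)\rangle .$$
Say that $\langle r,\sigma\rangle$ *settles* a set $E\subseteq\operatorname{dom}\sigma$ if

- the map $x:\alpha\mapsto x_\alpha(m)$ is defined and increasing on $E$, and
- $\alpha\mapsto s_\alpha(k)$ is increasing on $E$ for every $k\ge m$.

Say that $\langle r,\sigma\rangle$ *accepts* $a\in A(L)$ if it settles some support $E$ of $a$ and $b\le x(a)$.

A stronger condition $\langle r',\sigma'\rangle$ still settles $E$, because the threads of the points of $E$ are parallel from level $m$ on. By the definition of the ordering, its map $x'$ equals $gx$ on $E$ for some $g$ with $b'\le g(b)$. Thus $b'\le x'(a)$, and acceptance persists. Also, for fixed $\sigma$, every $r$ of sufficient height settles $\operatorname{dom}\sigma$. It follows that the elements accepted by conditions in a generic filter form a proper filter $G$ on $A(L)$.

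We show that $G$ is $V$-generic. Let $D\subseteq A(L)^+$ be dense, let $\langle r_0,\sigma\rangle$ be a condition, and put $E=\operatorname{dom}\sigma$. Extend $r_0$ to $\langle T_0,\dots,T_m,b\rangle$ so that $E$ is settled and $m$ exceeds the height of $r_0$ and all starting levels. As $L$ is dense without endpoints, there is an increasing $y:T_m\to L$ with $y(x_\alpha(m))=\alpha$ for $\alpha\in E$.

Choose $d\in D$ below $y(b)$, with a support $E'\supseteq y[T_m]$. Enlarge $T_m$ to $T'$ so that $y$ extends to an isomorphism $y:T'\to E'$. By Lemma 3(2),
$$r_1=\langle T_0,\dots,T_{m-1},T',y^{-1}(d)\rangle\le r_0 .$$
Now extend $r_1$ to a condition $r_2$ with last entry $b_2$, whose height $l$ is so large that $\alpha\mapsto s_\alpha(k)$ is increasing on $E'$ for all $k\ge l$. The threads of the points of $E$ are parallel from $m$ to $l$. Hence there is an increasing $g:T'\to T_l$ with
$$gy^{-1}(\alpha)=x_\alpha(l)\quad(\alpha\in E),\qquad b_2\le gy^{-1}(d).$$
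Extend $\sigma$ to $\sigma'$ by starting each $\alpha\in E'\setminus E$ at level $l$, at the node $gy^{-1}(\alpha)$. Then $\langle r_2,\sigma'\rangle$ settles $E'$ and accepts $d$.

Finally, any $a\in A(L)^+$ is accepted by some condition. To see this, run the last part of the argument with $\sigma=\emptyset$, $d=a$ and $r_1=\langle T',y^{-1}(a)\rangle$. ∎ L4

We now prove the theorem. Let $B$ be the subalgebra of $RO(P)$ generated by $P$. Choose orbit representatives $p_i$, and finite sets $E_i$ whose pointwise stabilizers fix them. For finite $E\subseteq\kappa$, let $B_E$ be generated by the elements $\pi(p_i)$ with $\pi[E_i]\subseteq E$. Then $|B_E|\le\lambda$, and the pointwise stabilizer of $E$ acts trivially on $B_E$. So every injection $E\to E'$ induces an embedding $B_E\to B_{E'}$.

This defines a template $A$ such that $A(\kappa,\prec)\cong B$ for every linear ordering $\prec$ of $\kappa$, whether in $V$ or in a generic extension. Since $B$ is c.c.c., $A$ is duplicable, and $R=R(A)$ is c.c.c. of size at most $\lambda$.

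After forcing with $\mathbb C(\kappa)$, we can order $\kappa$ like a set of reals containing $\mathbb Q$. This order is thin, dense and without endpoints, so Lemma 4 gives $B\lessdot R\times\mathbb C(\kappa)$ in the extension. Therefore $B\lessdot\mathbb C(\kappa)\times R\times\mathbb C(\kappa)$ in $V$. ∎ T1

For example, let $\mathcal K$ be a relational Fraïssé class with strong amalgamation and countably many isomorphism types. The poset of members of $\mathcal K$ on finite subsets of $\kappa$, studied in [Ko, AFGMP], is c.c.c. by a $\Delta$-system argument. Golshani [G] showed that it need not be Cohen when $\kappa\ge\aleph_2$. By Theorem 1, it always embeds into $\mathbb C(\kappa)$.

## 2. The c.c.c. case

Without symmetry, the Cohen algebra has to be replaced by Zapletal's poset. Note that $Z(\kappa)$ is itself constructible, so the upper bound below is attained.

**Theorem 2.** *Suppose that $x^\#$ exists. Let $P\in L[x]$ be a c.c.c. poset of density at most $\kappa$, where $\kappa$ is infinite. Then $P\lessdot Z(\kappa)$. If $P$ has uniform density $\kappa$, then also $\mathbb C(\kappa)\lessdot P$.*

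*Proof.* We first record what we need about $Z$.

**Lemma 5.**

1. *If $I\subseteq I'$, then $Z(I)$ is regular in $Z(I')$. The poset $Z(I)$ is semi-Cohen, hence c.c.c. It has uniform density $|I|+\aleph_0$, and it forces that $I$ is thin.*
2. *$Z(\kappa)\times\mathbb C(\kappa)\lessdot Z(\kappa)$.*

*Proof.* Part (1) is [Z1, Lemma 2], whose proof applies to any linear order. That proof shows that $\langle n,p\rangle$ and any extension $\langle n',q\rangle\in Z(I)$ of $\langle n,p\restriction I\rangle$ have a common extension with domain $\operatorname{dom}p\cup\operatorname{dom}q$.

For (2), let $I$ be the set of even ordinals in $\kappa$. Send a condition $\langle n,p\rangle$ with $n\ge1$ to the pair consisting of $\langle n,p\restriction I\rangle$ and the function $\alpha\mapsto p(\alpha)(0)$ on $\operatorname{dom}p\setminus I$. New coordinates can be added to a condition with arbitrary values. Together with the preceding remark, this shows that the map is a projection to $Z(I)\times\operatorname{Fn}(\kappa\setminus I,\omega)$. ∎ L5

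The sharp is used only to obtain the following structure.

**Definition 6.** Let $J$ be an ordinal and let $F\subseteq J$ be finite. A *presentation* of a Boolean algebra $B$ over $\langle J,F\rangle$ consists of

- countable subalgebras $B_E$, for finite $E$ with $F\subseteq E\subseteq J$, whose union is $B$, and
- an embedding $h:B_E\to B_{E'}$ for every increasing $h:E\to E'$ which fixes $F$ pointwise.

The embeddings respect composition, and inclusions act as inclusions. We call $E$ a *support* of $b\in B_E$, and $h(b)$ a *copy* of $b$.

We may always enlarge $F$. If $F$ supports $p$, then $B\restriction p$ inherits a presentation. If $B$ has density at most $\kappa$, we can discard all points of $J$ outside $F$ and the supports of a dense set. Thus, passing to a dense subalgebra, we may assume that $|J|\le\kappa$.

**Lemma 6.** *If $x^\#$ exists, then every poset in $L[x]$ is forcing equivalent to an algebra with a presentation.*

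*Proof.* Replace the poset by a Boolean algebra $B\in L[x]$ whose universe is an ordinal $\mu$. It is definable in $L[x]$ from $x$ and a finite set $F$ of Silver indiscernibles. Let $J$ consist of $F$ and the indiscernibles below $\mu$. Fix a set $W$ of $\omega$ indiscernibles above $J$ and $\mu$.

Let $B_E$ consist of the elements of $B$ definable in $L[x]$ from $x$ and members of $E\cup W$. By remarkability of the indiscernibles [J, Chapter 18], these algebras cover $B$. By indiscernibility, $t(\bar e,\bar w)\mapsto t(h\bar e,\bar w)$ is a well-defined embedding whenever $h$ is increasing and fixes $F$. Finally, identify $J$ with its order type. ∎ L6

**Definition 7.** The *gaps* of $F$ are the maximal intervals of $J$ disjoint from $F$. The set $F$ is *normal* if each gap has order type $\omega^\gamma$ for some $\gamma\ge1$. A gap of a normal set is *short* if it is countable, *critical* if it has order type $\omega_1$, and *long* otherwise. A presentation is *tame* if $F$ is normal and duplicates of a nonzero element along a convex set contained in a long gap always meet.

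By the Cantor normal form, every finite set is contained in a normal one. A long gap has order type at least $\omega_1\cdot\omega$, so there is room in it for the antichain argument following Definition 3. Hence, if $B$ is c.c.c. and $F$ is normal, the presentation is tame.

Fix a tame presentation of an algebra $B$, not necessarily c.c.c., with long gaps $\Gamma_1,\dots,\Gamma_k$. Given linear orders $X_1,\dots,X_k$, replace each $\Gamma_i$ in $J$ by $X_i$. Every finite subset of the new order has a copy in $J$. So the algebras $B_E$ and the maps between them make sense over the new order. Let $B(X_1,\dots,X_k)$ be their direct limit, and call the points of the $X_i$ *long points*.

We can apply tameness successively to several disjoint convex sets of long points in a support of $c\ne0$. This gives:

$(*)$ $c$ meets the copy of $c$ in which each of these sets is moved to new points immediately following it.

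**Lemma 7.** *Let $X_i\subseteq Y_i$ for $1\le i\le k$. Suppose that for every $y\in Y_i\setminus X_i$, the set $\{z\in X_i:z<y\}$ is nonempty and has no largest element. Then $B(X_1,\dots,X_k)$ is regular in $B(Y_1,\dots,Y_k)$.*

*Proof.* Let $b\ne0$ be in the larger algebra, with support $E$. Group the points of $E$ in the sets $Y_i\setminus X_i$ into classes $C_j$, according to the cut of $X_i$ which they determine. By the hypothesis, we can move each $C_j$ down to a set $C_j'\subseteq X_i$ lying below $C_j$ and above all points of $E$ below $C_j$. Let $b'$ be the resulting copy of $b$.

Let $0<c\le b'$ in the smaller algebra, and take a support $E_1$ of $c$ containing that of $b'$. Let $D_j$ be the set of points of $E_1$ which are at least $\min C_j'$ and lie below $C_j$. Apply $(*)$ to the sets $D_j$. It follows that $c$ meets the copy $b''$ of $b'$ in which each $C_j'$ is moved to just after $D_j$. The supports of $c$ and $b''$ are in the same relative position as those of $c$ and $b$. So $c$ meets $b$, which proves regularity. ∎ L7

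For a linear order $I$, put $\hat I=(1+I)\times\omega$. This is a sum of copies of $\omega$, which we call *segments*. Define
$$A(I)=B(\hat I,\dots,\hat I),\qquad R=R(A),\qquad B_0=A(\emptyset).$$
Then $A$ is a template, and it is duplicable by $(*)$. For finite $T$ we can identify $\hat T$ with an initial part of each $\Gamma_i$. By Lemma 7, this makes $A(T)$, and in particular $B_0$, a regular subalgebra of $B$. Both $B_0$ and $R$ have size at most $\aleph_1$. They are countable if there is no critical gap.

**Lemma 8.** *If $|J|\le\kappa$, then $B\lessdot R\times Z(\kappa)$.*

*Proof.* Let $L=(J+1)\times\mathbb Q$. Each $\Gamma_i$ is isomorphic to $\hat I_i$ for some suborder $I_i$ of $L$. So $B\lessdot A(L)$ by Lemma 7. By Lemmas 5(1) and 2, $Z(\kappa)$ forces that $L$ is thin. Applying Lemma 4 in that extension, we get $B\lessdot Z(\kappa)\times R\times\mathbb C(\kappa)$. Now use Lemma 5(2). ∎ L8

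It remains to understand $R$. Let $M\prec H_\theta$ be countable and contain the presentation. Then $M$ contains $F$, the short gaps, and an initial part of each critical gap. Let $b\in A(T)$ have support $E$, where $T$ is a hereditarily finite order. The *tail* of $E$ is $E\setminus M$, which lies in the critical gaps.

A *reflection* of $b$ is a copy obtained by moving the tail into $M$, keeping it above the other points of $E$ in each gap. Every reflection belongs to $M$, and all reflections are in the same position relative to $b$. By elementarity, if $b\in X\in M$, then some reflection of $b$ belongs to $X$.

**Lemma 9.** *If $B_0$ is c.c.c., then $R\lessdot\mathbb C(\aleph_1)$.*

*Proof.* For finite $T$, fixing the long points of a support divides $A(T)$ into countably many subalgebras, each embeddable into $B_0$. So $A(T)$ is c.c.c.

We show that $R\cap M$ is regular in $R$ for $M$ as above. Let $r=\langle T_0,\dots,T_n,b\rangle$, let $b'$ be a reflection of $b$, and suppose that
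$$r''=\langle T_0,\dots,T_m,c\rangle\le\langle T_0,\dots,T_n,b'\rangle,\qquad r''\in M .$$
Let $\mathcal G$ be the finite set of increasing maps $g:T_n\to T_m$ with $c\le g(b')$. Choose a support $E_1\subseteq M$ of $c$ containing those of all $g(b')$, $g\in\mathcal G$.

In each critical gap which meets the tail of $b$, consider the points of $E_1$ from the first reflected point upwards. Move these sets simultaneously to $\aleph_1$ successive positions in their gaps. This gives copies $c=c_0,c_1,\dots,c_\xi,\dots$, and all pairs $c_\xi,c_\eta$ with $\xi<\eta$ are in the same relative position. By the c.c.c., $c\cdot c_1\ne0$.

Let $b_1$ be the copy of $b'$ corresponding to $c_1$. Then $c_1\le g(b_1)$ for all $g\in\mathcal G$. The supports of $b_1$ and $b$ differ only in their moved parts, and in both cases these lie above $E_1$ in each gap. Therefore $c^*=c\cdot\prod_{g\in\mathcal G}g(b)$ is a copy of $c\cdot\prod_{g\in\mathcal G}g(b_1)$, and so it is nonzero. The condition $\langle T_0,\dots,T_m,c^*\rangle$ extends both $r''$ and $r$.

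Thus $R$ is semi-Cohen. So $R\times\mathbb C(\aleph_1)$ is semi-Cohen of uniform density $\aleph_1$, and it is equivalent to $\mathbb C(\aleph_1)$ by [BJZ, 4.2]. ∎ L9

To finish, replace $P$ by an algebra $B$ with a presentation in which $|J|\le\kappa$ and $F$ is normal. The presentation is tame. Either $R$ is countable, or $\kappa\ge\aleph_1$ and Lemma 9 applies. In both cases $R\lessdot\mathbb C(\kappa)$. Lemmas 8 and 5(2) now give $B\lessdot Z(\kappa)$.

If $B$ has uniform density $\kappa$, it is therefore semi-Cohen [BJZ, 4.1]. Every complete semi-Cohen algebra of uniform density $\kappa$ contains $\mathbb C(\kappa)$ as a complete subalgebra [BJZ, 4.8]. ∎ T2

We can now answer Question 1.

**Theorem 3.** *For an infinite cardinal $\kappa$, the following are equivalent:*

1. *some Cohen algebra forces that $\kappa$ embeds into $\mathcal P(\omega)/\mathrm{fin}$;*
2. *$Z(\kappa)$ embeds into some Cohen algebra;*
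3. *$Z(\kappa)\lessdot\mathbb C(\kappa)$.*

*If $x^\#$ exists, they are also equivalent to:*

4. *every c.c.c. poset in $L[x]$ of density at most $\kappa$ embeds into $\mathbb C(\kappa)$.*

*Proof.* By Lemma 5(1), the subalgebras of $RO(Z(I))$ generated by $Z(I)$ form a template. It is countable on finite orders, and it is duplicable by the c.c.c. Suppose that $\mathbb C(\lambda)$ witnesses (1). Apply Lemma 4 in its extension to $L=\kappa\times\mathbb Q$. This gives
$$Z(\kappa)\lessdot Z(L)\lessdot\mathbb C(\lambda)\times\mathbb C(\kappa),$$
so (2) holds.

If (2) holds, the image of the set $Z(\kappa)$ depends on only $\kappa$ Cohen coordinates, which gives (3). Lemma 5(1) shows that (3) implies (1). Theorem 2 and the fact that $Z(\kappa)\in L$ show that (3) is equivalent to (4). ∎ T3

These conditions hold for all $\kappa\le\mathfrak b$, since there is a chain of length $\mathfrak b$ in ${}^\omega\omega$. They fail for all $\kappa>\mathfrak c$ by [Z1, Lemma 4]. So if $\mathfrak b=\mathfrak c$, and in particular under Martin's Axiom, they hold exactly when $\kappa\le\mathfrak c$.

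Embeddability into a Cohen algebra can also be created by c.c.c. forcing. Indeed, $Z(\mathfrak c^+)$ is not embeddable, but it becomes embeddable after forcing with itself.

## 3. The case of $\omega_1$-preserving forcings

Let $\mathbb K$ be the poset of finite functions which extend to normal functions from $\omega_1$ to $\omega_1$, ordered by extension. It is constructible, proper and nowhere c.c.c.

**Theorem 4.** *Suppose that every real has a sharp, and let $P$ be a definable poset which preserves $\omega_1$. Then there is a dense set of $p\in RO(P)$ such that either $p$ is an atom, or $Q=RO(P)\restriction p$ has uniform density $\kappa$ for some infinite $\kappa$ and one of the following holds:*

1. *$\mathbb C(\kappa)\lessdot Q\lessdot Z(\kappa)$;*
2. *$\kappa\ge\aleph_1$ and $\mathbb K\times\mathbb C(\kappa)\lessdot Q\lessdot\mathbb K\times Z(\kappa)$.*

*In particular, $P$ is proper and preserves all cardinals and cofinalities. If $\kappa$ satisfies the conditions of Theorem 3, then $Q$ is mutually embeddable with $\mathbb C(\kappa)$ or with $\mathbb K\times\mathbb C(\kappa)$.*

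*Proof.* The main point is that preservation of $\omega_1$ already implies tameness.

**Lemma 10.** *Suppose that $B$ has a presentation over $\langle J,F\rangle$ and preserves $\omega_1$. Then for densely many $p\in B$, the presentation of $B\restriction p$ becomes tame after enlarging $F$.*

*Proof.* We may assume that $J>\omega_1$. Fix $p_0\in B^+$.

A *request* is a triple $\langle E,b,u\rangle$, where $b\in B_E$ and $u$ is a partial function from $E$ to $J$. Given a generic filter $G$, its *answer* is the lexicographically least increasing $h:E\to J$ which fixes $F$, extends $u$ and satisfies $h(b)\in G$, provided that such an $h$ exists. Let $\operatorname{Hull}$ denote the Skolem hull in $H_\theta^V$, equipped with a well-ordering and a constant for the presentation.

**Claim 1.** *There are a countable $M\prec H_\theta$ in $V$, containing the presentation, and a nonzero $p\le p_0$ which forces that all answers to requests in $M$ belong to $M$.*

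*Proof of the Claim.* Let $G\ni p_0$ be generic. For $\delta<\omega_1$, let $N_\delta$ be the closure of $\delta$ under the Skolem functions and under taking answers. These sets are countable in $V[G]$ and form a continuous chain. Since $\omega_1$ is preserved, $N_\delta\cap\omega_1=\delta$ for some $\delta$. Let $r\in G$ force this, and let $E_r$ be a support of $r$. It suffices to show that $N_\delta$ is the hull of $\delta$ together with a finite set.

By bookkeeping, write $N_\delta=\bigcup_nM_n$, where
$$M_n=\operatorname{Hull}(\delta\cup\operatorname{ran}h_0\cup\dots\cup\operatorname{ran}h_{n-1})$$
and $h_n$ is the answer to a request $\langle E_n,b_n,u_n\rangle\in M_n$. Call the intervals $[\omega_1\cdot\xi,\omega_1\cdot(\xi+1))$ *blocks*. We show that every value of $h_n$ lies in a block which meets $M_n\cup E_r$.

Suppose that some value lies in a block $[\beta,\beta+\omega_1)$ disjoint from $M_n\cup E_r$. As $0,J\in M_n$, the ordinal $\beta$ is a nonzero limit and the block is contained in $J$. Choose $q\in G$ below $r$ forcing that $h_0,\dots,h_n$ are the answers to their requests. Take a support $E$ of $q$ containing $E_r$ and the ranges of $h_0,\dots,h_n$. Let $e:E\to J$ send each point $\beta+\rho$ of the block to $\beta+\delta+\rho$, and fix all other points.

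Corresponding intervals between consecutive points of $E$ and of $e[E]$, including the two end intervals, are either both infinite or of the same finite size. Hence $e^{-1}$ extends to an increasing map into $J$ on any finite superset of $e[E]$ in $J$.

It follows that $e(q)$ forces $eh_i$ to be the answer to the $i$-th request, for each $i\le n$. Indeed, $e(q)\le eh_i(b_i)$, and $eh_i$ extends $u_i$ because $e$ fixes the points of $M_n$. Suppose that a lexicographically smaller candidate $h$ had $h(b_i)\cdot e(q)\ne0$. Applying an extension of $e^{-1}$, we would get a candidate smaller than $h_i$ whose copy of $b_i$ meets $q$. This contradicts the choice of $q$.

Now $eh_i=h_i$ for $i<n$. So $e(q)$ forces $M_n\subseteq\dot N_\delta$, and hence $eh_n\in\dot N_\delta$. Thus it forces some ordinal $\beta+\delta+\rho$ with $\rho<\omega_1$ into $\dot N_\delta$, and with it the remainder $\delta+\rho$. But $e(q)\le e(r)=r$, a contradiction.

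Let $S$ be the finite set of first points of blocks meeting both $E_r$ and $N_\delta$. Then $S\subseteq N_\delta$. We have shown that each value of $h_n$ has the form $\beta+\rho$ with $\beta\in M_n\cup S$, and $\rho<\delta$ because $\rho\in N_\delta$. By induction on $n$, it follows that $N_\delta=\operatorname{Hull}(\delta\cup S)$. ∎ C1

Fix $M$ and $p$ as in the Claim. Let $\delta=M\cap\omega_1$, and let $E_p$ be a support of $p$. Choose a normal $F'\in M$ which contains $F$ and, for each $\alpha\in E_p$, the least point of $M\cap J$ that is $\ge\alpha$, if there is one. In each gap of $F'$, the points of $E_p$ lie above all points of $M$.

Call $q\ne0$ *bad* if it has a support $E\supseteq F'$ with a convex subset $C$, contained in a long gap $\Gamma$ of $F'$, such that duplicates of $q$ along $C$ are disjoint. Copies of $q$ over $F'$ are then bad as well.

**Claim 2.** *No bad element meets $p$.*

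*Proof of the Claim.* Suppose that a bad $q$ meets $p$, and take a generic filter containing both. The request for a copy of $q$ over $F'$ can be formulated in $M$, so it is answered in $M$. We may therefore assume that $E\subseteq M$.

Let $\gamma=\min\Gamma$. Then $\gamma+\omega_1\cdot2\in M\cap\Gamma$. Move the points of $E\cap\Gamma$ as follows:

- those below $C$ go to $\gamma,\gamma+1,\dots$;
- those of $C$ go to $\gamma+\delta,\gamma+\delta+1,\dots$;
- those above $C$ go to $\gamma+\omega_1+1,\gamma+\omega_1+2,\dots$.

Both the old and the new positions lie below $E_p\cap\Gamma$. So the resulting copy $q_1$ still meets $p$.

Add $\gamma+\omega_1$ to the support of $q_1$, and take a generic filter containing $p\cdot q_1$. All points of this support except the images of $C$ belong to $M$. So the request for a copy of $q_1$ with these points fixed can be formulated in $M$. Its answer gives a copy $q_0$ in the filter, in which $C$ is placed in
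$$M\cap[\gamma,\gamma+\omega_1)=[\gamma,\gamma+\delta).$$
Thus $q_0$ and $q_1$ are duplicates of $q$ along $C$, and they meet. This is a contradiction. ∎ C2

Let $F''\supseteq F'\cup E_p$ be normal. Every long gap of $F''$ lies in a long gap of $F'$. By Claim 2, the presentation of $B\restriction p$ over $\langle J,F''\rangle$ is tame. ∎ L10

In the next two lemmas $B$ has a tame presentation, and $A$, $R$ and $B_0$ are as in Section 2.

**Lemma 11.** *If $B$ preserves $\omega_1$, so does $R$.*

*Proof.* Let $r=\langle T_0,\dots,T_n,b\rangle\in R$, and let $\dot f$ be an $R$-name for a function from $\omega$ to $\omega_1$. The algebra $A(T_n)$ has size at most $\aleph_1$, and it preserves $\omega_1$ because it is regular in $B$. So there are a countable $M\prec H_\theta$, containing $r$, $\dot f$ and the presentation, and an $(M,A(T_n))$-generic condition $b^*\le b$. (Take a continuous $\omega_1$-chain of models covering $A(T_n)$. Any generic filter is generic over club many of them.)

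We show that $r^*=\langle T_0,\dots,T_n,b^*\rangle$ is $(M,R)$-generic. It then forces $\dot f$ to be bounded.

Let $D\in M$ be open dense in $R$, and let $r'=\langle T_0,\dots,T_m,c\rangle\in D$ extend $r^*$. There is an increasing $g:T_n\to T_m$ with $c\le g(b^*)$. Take a support of $c$ containing that of $g(b^*)$. Some of its long points may lie in segments of $\hat T_m$ outside the image of $\hat T_n$. Move each of these into the nearest preceding segment of the image, beyond the support points already there, keeping their order. Pulling back along $g$, we obtain a copy $\tilde c\in A(T_n)$ of $c$ with $\tilde c\le b^*$. Only long points have been moved.

Let $X$ be the set of copies of $\tilde c$ obtained by moving its tail anywhere above the rest of its support in the respective critical gaps. Then $\tilde c\in X\in M$. Since $b^*$ is generic, $\tilde c$ meets a member of $X\cap M$. By elementarity, this member is a reflection of $\tilde c$.

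Hence $\tilde c$ meets all its reflections, and so $c$ meets all of its own. For one reflection $c'$ of $c$, the condition $\langle T_0,\dots,T_m,c'\rangle$ belongs to $D\cap M$. This condition is compatible with $r'$. ∎ L11

**Lemma 12.** *If $B$ has uniform density $\kappa>\aleph_1$, then $B_0\times\mathbb C(\kappa)\lessdot B$.*

*Proof.* Divide each $\Gamma_i$ into consecutive segments of type $\omega$. Call $B(X_1,\dots,X_k)$ *standard* if each $X_i\subseteq\Gamma_i$ is a union of segments including the first. By Lemma 7, standard subalgebras are regular in $B$.

We build a continuous chain of standard subalgebras $B_\xi$, $\xi\le\kappa$, starting with $B_0$, such that $|B_\xi|\le|\xi|+\aleph_1$. We also choose $u_\xi\in RO(B_{\xi+1})$ such that every $a\in B_\xi^+$ meets both $u_\xi$ and $-u_\xi$. Since $|B_\xi|<\kappa$, Vladimirov's lemma [BJZ, 3.5] provides some $u\in RO(B)$ with this last property. For each $a\in B_\xi^+$, put into $B_{\xi+1}$ one nonzero element below $a\cdot u$ and one below $a-u$. Let $u_\xi$ be the sum of the elements of the first kind.

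Write $u^1_\xi=u_\xi$ and $u^0_\xi=-u_\xi$. For $\sigma\in\operatorname{Fn}(\kappa,2)$, put $u_\sigma=\prod_{\xi\in\operatorname{dom}\sigma}u_\xi^{\sigma(\xi)}$. The map $\langle a,\sigma\rangle\mapsto a\cdot u_\sigma$ sends $B_0^+\times\operatorname{Fn}(\kappa,2)$ to nonzero elements, and it preserves order and incompatibility.

To see that it is a regular embedding into $RO(B_\kappa)$, we prove the following by induction on $\xi\le\kappa$. For each $b\in B_\xi^+$ there is a pair in $B_0^+\times\operatorname{Fn}(\xi,2)$ such that the images of all its extensions in this poset meet $b$.

For $\xi=0$, take $\langle b,\emptyset\rangle$. At a limit $\xi$, use the pair obtained at an earlier stage containing $b$. Additional coordinates cause no harm, by the choice of the $u_\eta$. For $b\in B_{\xi+1}$, choose $i$ with $b\cdot u^i_\xi\ne0$, and choose $b'\in B_\xi^+$ below the projection of $b\cdot u^i_\xi$ to $RO(B_\xi)$. If $\langle a,\sigma\rangle$ works for $b'$, then $\langle a,\sigma\cup\{\langle\xi,i\rangle\}\rangle$ works for $b$. ∎ L12

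We have now reduced the problem to posets of size $\aleph_1$, where we use the following result.

**Fact** (Zapletal [Z2]). *Suppose that every real has a sharp, and let $Q$ be a definable poset on $\omega_1$. Then for densely many $q\in Q$, the poset $Q\restriction q$ is trivial or forcing equivalent to one of $\mathbb C(\aleph_0)$, $\mathbb C(\aleph_1)$, $\mathbb K$ and $\operatorname{Coll}(\omega,\omega_1)$.*

If such a $Q$ preserves $\omega_1$ and is nowhere c.c.c., it is therefore equivalent to a disjoint sum of $\aleph_1$ copies of $\mathbb K$. This applies to $\mathbb K$ itself and to $\mathbb K\times\mathbb C(\aleph_1)$, so all these posets are equivalent to $\mathbb K$. If $Q$ only preserves $\omega_1$, it is equivalent to a disjoint sum of at most $\aleph_1$ posets which embed into $\mathbb K$. Hence $Q\lessdot\mathbb K$.

Now let $P$ be as in the theorem, and work below a condition with no atom under it. By Lemmas 6 and 10, after strengthening the condition we have an algebra $B$ of uniform density $\kappa$ with a tame presentation in which $|J|\le\kappa$.

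We may also assume that $B_0$ is either c.c.c. or nowhere c.c.c. For suppose that $B_0\restriction a$ is c.c.c. Enlarge $F$ to a normal set supporting $a$, adding only a finite initial part of each long gap. The resulting presentation of $B\restriction a$ is tame, and its algebra $B_0$ is the old $B_0\restriction a$.

If $B_0$ is c.c.c., the last two paragraphs of the proof of Theorem 2 give alternative (1).

Suppose that $B_0$ is nowhere c.c.c. Then there is a critical gap, so $\kappa\ge\aleph_1$. There are only countably many algebras $B_E$ up to copying. So a single real $y$ codes these algebras, the maps between them, and the order types of the short gaps. Each critical gap is a copy of $\omega_1$. Hence $B_0$ and $R$ are isomorphic to posets on $\omega_1$ which belong to $L[y]$.

Both posets preserve $\omega_1$, the first because it is regular in $B$ and the second by Lemma 11. Thus $B_0$ is equivalent to $\mathbb K$, and $R\lessdot\mathbb K$. Lemma 8 gives $B\lessdot\mathbb K\times Z(\kappa)$. The embedding $\mathbb K\times\mathbb C(\kappa)\lessdot B$ follows from Lemma 12 if $\kappa>\aleph_1$, and from the equivalence of $\mathbb K\times\mathbb C(\aleph_1)$ with $\mathbb K$ if $\kappa=\aleph_1$. This is alternative (2).

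Finally, $Z(\kappa)$ is c.c.c. in every extension, and $\mathbb K$ is proper of size $\aleph_1$. So $\mathbb K\times Z(\kappa)$ is proper and preserves cardinals and cofinalities. These properties pass to complete subalgebras and to disjoint sums. The last assertion of the theorem follows from Theorem 3. ∎ T4

For $\kappa>\mathfrak c$, how many classes of mutual embeddability do the definable posets between $\mathbb C(\kappa)$ and $Z(\kappa)$ form? Does Theorem 4 extend to forcings which collapse $\omega_1$, with Lévy collapses as additional factors?
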